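\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\B}{\mathcal B_q}
\newcommand{\Ch}{\mathcal{C}h}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title{Geometric realizations of chute move lattices via $q$-brick polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reduced pipe dreams of a permutation form a lattice under chute moves. The $\nu$-Tamari lattices are special cases, and brick polyhedra realize their Hasse diagrams geometrically. For a general permutation this fails, since the brick vectors need not be in convex position, or even distinct.

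We lift the brick vectors using the Burau representation. Every reduced pipe dream is a vertex of the resulting $q$-brick polytope, and every chute move is an edge. The faces whose edges are chute moves form a contractible complex of simple polytopes, and its graph is the Hasse diagram of the lattice. This extends the $\nu$-associahedron to all permutations, with explicit integer coordinates. The construction and its proof apply to subword complexes of alternating words in every Coxeter group, finite or infinite.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper realizes the chute move lattice of every permutation by a complex of faces of a convex polytope.

Brick polytopes were defined for sorting networks by Pilaud and Santos~\cite{PS12}. Pilaud and Stump~\cite{PS15} extended them to the spherical subword complexes of Knutson and Miller~\cite{KM04} in finite type, and Jahn and Stump~\cite{JS23} introduced brick polyhedra for the non-spherical ones. Ceballos and M\"uller~\cite{CM25} then proved that the bounded faces of a suitable brick polyhedron realize the $\nu$-associahedron of~\cite{CPS19}. This is a polytopal complex whose graph is the Hasse diagram of the $\nu$-Tamari lattice~\cite{PRV17}.

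The $\nu$-Tamari lattices belong to a much larger family. Their elements are the reduced pipe dreams of a special permutation $w_\nu$, and their cover relations are chute moves~\cite{CPS20}. Rubey~\cite{Rub12}, generalizing the moves of Bergeron and Billey~\cite{BB93}, conjectured that chute moves define a lattice on the reduced pipe dreams of \emph{every} permutation. This was proved by Axelrod-Freed, Defant, Mularczyk, Nguyen and Tung~\cite{ADMNT25}, and by Billey, McCausland and Minnerath~\cite{BMM25}. The family includes lattices of plane partitions and lattices on the $k$-triangulations of a polygon. Does each of these lattices have its own associahedron?

Brick polyhedra cannot provide it. Their vertices are the acyclic pipe dreams only~\cite{JS23,BCCP25}, and two pipe dreams may have the same brick vector (Example~\ref{ex:failure}). We remove this obstacle by one change in the definition of the root function: an elbow, instead of acting trivially, multiplies a simple root by a variable~$q$. Our main result, Theorem~\ref{thm:main}, has consequences for both subjects:
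\begin{enumerate}
\item \emph{Chute move lattices.} For every permutation, the Hasse diagram is the graph of a contractible polytopal complex. There is one cell for each pipe dream and each set of its upper covers, exactly as in the $\nu$-associahedron. The vertex coordinates count tiles (Theorem~\ref{thm:coordinates}).
\item \emph{Brick polytopes.} For an alternating word of length $m$ and an element $w$ of any Coxeter group, \emph{all} facets of the subword complex are vertices of a polytope of dimension at most $m-\ell(w)$. No acyclicity or independence of the roots is assumed. Setting $q=1$ gives back the brick vectors.
\end{enumerate}

Other recent realizations concern framing lattices~\cite{FCB26} and double root free subword complexes~\cite{BGS26,Li26}. The latter realize the whole subword complex under a hypothesis on its roots. We need no such hypothesis, but we realize only the part spanned by chute moves. In particular, we make no claim about the polytopality of the subword complex itself.

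The operators that we use give the reflection representation of the Hecke algebra~\cite{CIK71}, which is the Burau representation in type $A$. They are close to Chari's braid group action on loop weights~\cite{Cha02}. Our local cone theorem follows the model of~\cite{PS15,JS23}. Its proof, one summand at a time, was suggested by Harder--Narasimhan polytopes~\cite{BKT14}, and the type $A$ coordinates by the Grassmann and non-kissing associahedra~\cite{SSW17,PPP21}. The proofs below use only standard facts on Coxeter groups and convex polytopes.

\section{Subword complexes and chute moves}

Let $(W,S)$ be a Coxeter system with $S$ finite. It acts on the real vector space $V$ with basis $(\alpha_s)_{s\in S}$ by
\[
s(\alpha_s)=-\alpha_s,\qquad s(\alpha_t)=\alpha_t+c_{st}\alpha_s,\qquad c_{st}=2\cos(\pi/m_{st})\quad(s\neq t).
\]
We write $[v]_s$ for the $\alpha_s$-coordinate of $v$. Every root is positive or negative, and $u\alpha_s$ is positive if and only if $us>u$. The inversion set of $u$ is $\Inv(u)=\Phi^+\cap u\Phi^-$. See~\cite{Hum90}.

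\begin{definition}[Subword complex and root function \cite{KM04,CLS14}]
Let $Q=(s_1,\dots,s_m)$ be a word in $S$ and let $w\in W$. The facets of $\SC(Q,w)$ are the sets $I\subseteq[m]$ whose complement spells a reduced word for $w$. Positions in $I$ are \emph{elbows} and the others are \emph{crosses}. Let $u_k=u_k(I)$ be the product of the letters at the crosses before $k$. The \emph{root function} is $r(I,k)=u_k\alpha_{s_k}$.
\end{definition}

We always assume that $\SC(Q,w)$ is non-empty. The following consequences of the strong exchange condition are standard~\cite{KM04,CLS14,PS13}.
\begin{itemize}
\item The roots at the crosses before $k$ are the elements of $\Inv(u_k)$, each taken once.
\item For an elbow $k$, the set $I\setminus\{k\}$ lies in a second facet if and only if $\pm r(I,k)\in\Inv(w)$. This facet is $J=(I\setminus\{k\})\cup\{k'\}$, where $k'$ is the cross with $r(I,k')=\pm r(I,k)$.
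\item This \emph{flip} is \emph{increasing}, meaning $k<k'$, exactly when $r(I,k)$ is positive. In that case $u_j(J)=u_j(I)$ unless $k<j\leq k'$.
\end{itemize}
An elbow with a negative root always has a decreasing flip.

\begin{lemma}[Source and sink]\label{lem:source}
Let $K$ be a face, and consider the facets containing $K$ and the flips between them. There is a unique facet without a decreasing flip and a unique facet without an increasing flip. Every facet lies on a path of increasing flips from the first to the second.
\end{lemma}

\begin{proof}
The sum of the elements of a facet grows along increasing flips, so only uniqueness needs a proof. In a facet without a decreasing flip, $k\notin K$ is a cross if and only if $u_{k+1}s_k<u_{k+1}$. This determines the facet from right to left. In a facet without an increasing flip, $k\notin K$ is a cross if and only if $r(I,k)\in\Inv(w)$. This determines the facet from left to right.
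\end{proof}

\begin{definition}[Alternating word \cite{PS12,CLS14,BCCP25}]
A word is \emph{alternating} if the occurrences of any two non-commuting letters alternate in it.
\end{definition}

\begin{definition}[Chute move]
An increasing flip $I\to J$ exchanging $k<k'$ is a \emph{chute move} if
\[
[u_j^{-1}r(I,k)]_{s_j}=0\qquad\text{for all elbows $j$ of $I$ with }k<j<k'.
\]
We then call $k$ an \emph{ascent} of $I$ and $k'$ a \emph{descent} of $J$. The \emph{chute poset} is the transitive closure of the chute moves.
\end{definition}

Let us compare this with pipe dreams. Let $W$ be the symmetric group on $[n]$, with generators $\tau_p=(p,p+1)$ and simple roots $\alpha_p=e_p-e_{p+1}$. The staircase has a tile in row $r$ and column $c$ whenever $r+c\leq n$, and this tile carries the letter $\tau_{r+c-1}$. Rows are numbered from the top. Reading the rows from bottom to top, each from left to right, gives an alternating word $Q_n$.

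The facets of $\SC(Q_n,w)$ are the reduced pipe dreams with exiting permutation $w$, where pipe $i$ enters from the left in row $i$. The root at a tile is $e_i-e_j$, where $i$ enters the tile from the west and $j$ from the south. We count the half tiles on the southeast boundary as elbows.

\begin{proposition}\label{prop:rubey}
The chute moves of $\SC(Q_n,w)$ are those of Rubey. That is, they exchange the southwest and northeast corners of a rectangle whose only elbows are its northwest, southwest and southeast corners.
\end{proposition}

\begin{proof}
Consider the flip of a contact of the pipes $i<j$ with their later crossing. These pipes bound a region between the contact and the crossing. An intermediate elbow violates the chute condition exactly when the gap between its two arcs lies in this region.

Suppose that no elbow does. Then $i$ never turns from east to north along the region, and $j$ never turns from north to east. So each of them turns once and the region is a rectangle. Its sides, apart from the corners, and its interior consist of crosses. The converse is immediate.
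\end{proof}

\section{The $q$-brick polytope}

From now on $Q$ is alternating. We discard the generators that do not occur in $Q$. Let $V_q=V\otimes\R[q^{\pm1}]$. It contains the spaces $V[q]$ and $V[q^{-1}]$, and the cone $V_q^+$ of vectors whose coefficients are all non-negative. Let $D_s$ be the $\R[q^{\pm1}]$-linear map with $D_s\alpha_s=q\alpha_s$ and $D_s\alpha_t=\alpha_t$ for $t\neq s$.

\begin{definition}[$q$-Root function]
For a facet $I$, let $M_k=D_{s_k}$ if $k$ is an elbow and $M_k=s_k$ if $k$ is a cross. Put
\[
F_k=M_1\cdots M_{k-1},\qquad r_q(I,k)=F_k\alpha_{s_k}\in V[q].
\]
\end{definition}

\begin{definition}[$q$-Brick polytope]
Let $d_j$ be the number of positions $z\in[j,m]$ with $s_z=s_j$. The \emph{$q$-brick vector} of a facet $I$ is
\[
b_q(I)=\sum_{j\notin I}(1+q+\dots+q^{d_j-1})\,r_q(I,j).
\]
The \emph{$q$-brick polytope} is $\B(Q,w)=\conv\{b_q(I)\mid I\text{ a facet}\}$, taken in the real vector space $V[q]$.
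\end{definition}

For finite $W$, the usual brick vector is $-\sum_k u_k\omega_{s_k}$, where the $\omega_s$ are the fundamental weights. We have $\omega_s-u_k\omega_s=\sum r(I,j)$, summed over the crosses $j<k$ with letter $s$. Since $\sum_{j\notin I}r(I,j)$ does not depend on $I$, setting $q=1$ in $b_q(I)$ gives the brick vector up to a translation.

\begin{example}
Let $Q=Q_4=(\tau_3,\tau_2,\tau_3,\tau_1,\tau_2,\tau_3)$ and $w=1432$. The five $q$-brick vectors are $2q\alpha_2+(2q+q^2)\alpha_3+x\alpha_2+y\alpha_3$, where
\[
\begin{array}{c|ccccc}
\text{crosses}&356&156&126&123&235\\\hline
(x,y)&(0,0)&(0,1)&(1,2)&(2,2)&(2,0)
\end{array}
\]
They form a pentagon, the associahedron.
\end{example}

\begin{example}\label{ex:failure}
For $w=1243$ there are three pipe dreams, forming a chain. Their $q$-brick vectors are $q^2\alpha_3$, $(q+q^2)\alpha_3$ and $(1+q+q^2)\alpha_3$. These span a triangle, and the chute moves are two of its sides. At $q=1$ the middle vertex disappears.

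For $w=1236745$, the pipe dreams correspond to plane partitions in a $2\times2\times3$ box, which record the positions of the four crossings on their antidiagonals. The brick vector depends only on the row and column sums. It therefore does not distinguish
$\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$ from
$\left(\begin{smallmatrix}2&2\\2&0\end{smallmatrix}\right)$.
\end{example}

\begin{convention}
List the letters of $Q$ in the order of their last occurrences, and append this list to $Q$ infinitely often. The resulting word is alternating. A \emph{configuration} is a set of elbows in this word such that the remaining positions, its crosses, spell a finite reduced word. A facet is a configuration in which all positions after $m$ are elbows. We define $u_k$, $F_k$, $r$ and $r_q$ for all configurations. The symbol $I$ for a facet still denotes a subset of $[m]$.

Let $n_k$ be the number of occurrences of $s_k$ before $k$. Let $\Delta_k=D_{s_1}\cdots D_{s_{k-1}}$, so that $\Delta_k\alpha_{s_k}=q^{n_k}\alpha_{s_k}$.
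\end{convention}

We now express $F_k$ through the Burau representation. For $s\neq t$, put $\varepsilon_{st}=1$ if the first $t$ in $Q$ precedes the first $s$, and $\varepsilon_{st}=0$ otherwise. Thus $\varepsilon_{st}+\varepsilon_{ts}=1$. Let $\widetilde V$ be obtained from $V_q$ by adjoining free generators $\varpi_t$ for $t\in S$. Define $\R[q^{\pm1}]$-linear forms and operators on $\widetilde V$ by
\begin{gather*}
\varphi_s(\alpha_s)=1+q^{-1},\qquad \varphi_s(\alpha_t)=-c_{st}q^{-\varepsilon_{st}}\quad(t\ne s),\qquad\varphi_s(\varpi_t)=\delta_{st},\\
T_sv=v-\varphi_s(v)\alpha_s .
\end{gather*}
We have $T_s\alpha_s=-q^{-1}\alpha_s$ and $T_s^{-1}v=v-q\varphi_s(v)\alpha_s$. At $q=1$, the operator $T_s$ acts on $V$ as $s$.

If $\Delta$ is diagonal with $\Delta\alpha_x=q^{a_x}\alpha_x$, a direct computation gives
\begin{equation}\label{eq:key}
T_s\Delta D_s=\Delta s\quad\text{on $\alpha_s$, and on each $\alpha_t$ with $c_{st}=0$ or $a_t=a_s+\varepsilon_{st}$.}
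\end{equation}

\begin{lemma}[Burau representation]\label{lem:burau}
The $T_s$ satisfy the braid relations, so their product $T_u$ along a reduced word depends only on $u\in W$. Moreover:
\begin{enumerate}
\item $T_u\alpha_s\in\pm V_q^+$, with the sign of the root $u\alpha_s$;
\item $T_u^{-1}\alpha_s\in\pm V_q^+$, with the sign of the root $u^{-1}\alpha_s$;
\item if $su>u$, then $\varphi_s(T_u\varpi_t)$ has non-negative coefficients;
\item if $u\alpha_s=\alpha_t$, then $T_u\alpha_s=q^e\alpha_t$ for some integer $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'_s$ be defined like $T_s$, with $\varepsilon_{st}$ and $\varepsilon_{ts}$ exchanged. On $V_q$, the matrix of $T_s^{-1}$ is that of $T_s'$ with $q$ replaced by $q^{-1}$. Also, $\varphi\mapsto\varphi T_s$ acts on the forms $\varphi_t$ as $T_s'$ acts on the roots $\alpha_t$. Our arguments use only $\varepsilon_{st}+\varepsilon_{ts}=1$, so they apply to $T'$ as well.

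Fix $s\neq t$. If $a_t=a_s+\varepsilon_{st}$ holds for $\Delta$, then $a_s=a_t+\varepsilon_{ts}$ holds for $\Delta D_s$. We can therefore iterate~\eqref{eq:key} along an alternating product $x$ of $s$ and $t$. On the plane spanned by $\alpha_s$ and $\alpha_t$ this gives $T_x=\Delta x\Delta'$, where $\Delta$ and $\Delta'$ are diagonal with powers of $q$ as entries. Hence
\begin{equation}\label{eq:dihedral}
x\alpha_s=a\alpha_s+b\alpha_t\quad\Longrightarrow\quad T_x\alpha_s=aq^i\alpha_s+bq^j\alpha_t\quad\text{for some }i,j.
\end{equation}

Suppose that $m_{st}$ is finite, and write the braid relation as $xs=yx$, where $x$ has length $m_{st}-1$ and $y\in\{s,t\}$. Then $x\alpha_s=\alpha_y$. By~\eqref{eq:dihedral} for $T$ and for $T'$, we have $T_x\alpha_s=\lambda\alpha_y$ and $\varphi_yT_x=\mu\varphi_s$, where $\lambda,\mu$ are powers of $q$. Evaluating the second identity at $\alpha_s$ gives $\lambda=\mu$. Therefore $T_xT_s=T_x-\lambda\alpha_y\varphi_s=T_yT_x$.

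For (1), assume first that $us>u$ and $u\neq e$. Choose $t$ with $ut<u$, and write $u=u'x$ with $x\in\langle s,t\rangle$ and $u'$ minimal in its coset. Then $u'$ is shorter than $u$, and $u'\alpha_s$, $u'\alpha_t$ and $x\alpha_s$ are positive. The claim follows from~\eqref{eq:dihedral} by induction on the length. If $us<u$, use $T_u\alpha_s=-q^{-1}T_{us}\alpha_s$.

Statements (2) and (3) are (1) for $T'$. In (4), positivity and specialization at $q=1$ give $T_u\alpha_s=f(q)\alpha_t$ with $f(1)=1$. Since $T_u$ is invertible, $f$ is a unit of $\R[q^{\pm1}]$.
\end{proof}

The word is alternating, so~\eqref{eq:key} holds on all of $V_q$ for $\Delta=\Delta_k$ and $s=s_k$. Induction on $k$ gives, for every configuration,
\begin{equation}\label{eq:frame}
F_k=T_{u_k}\Delta_k,\qquad r_q(I,k)=q^{n_k}T_{u_k}\alpha_{s_k}.
\end{equation}
In particular, $F_k$ depends only on $k$ and $u_k$.

We split $b_q(I)=\sum_{z=1}^mB(I,z)$ into summands. For a position $z$ with letter $t$, put
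\begin{equation}\label{eq:summand}
B(I,z)=\sum_{\substack{j\leq z\text{ a cross}\\ s_j=t}}q^{n_z-n_j}\,r_q(I,j)=q^{n_z}\bigl(\varpi_t-T_{u_{z+1}}\varpi_t\bigr).
\end{equation}
The second equality is a telescoping sum.

\section{A geometric realization via $q$-brick polytopes}

\begin{definition}[Chute complex]
The \emph{chute complex} $\Ch(Q,w)$ consists of the non-empty faces of $\B(Q,w)$ all of whose edges join the $q$-brick vectors of two facets related by a chute move.
\end{definition}

\begin{theorem}\label{thm:main}
Let $Q$ be an alternating word of length $m$ in an arbitrary Coxeter group, and let $\SC(Q,w)$ be non-empty.
\begin{enumerate}
\item The $q$-brick vectors of the facets are distinct, and all of them are vertices of $\B(Q,w)$. This polytope has dimension at most $m-\ell(w)$.
\item The cells of $\Ch(Q,w)$ correspond bijectively to the pairs $(I,A)$, where $I$ is a facet and $A$ is a set of ascents of $I$. The cell of $(I,A)$ is a simple polytope of dimension $|A|$, dual to the link of $I\setminus A$. Its vertices are the $b_q(J)$ with $J\supseteq I\setminus A$.
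\item The graph of $\Ch(Q,w)$, oriented by the sum of all coordinates, is the Hasse diagram of the chute poset. The vertices of each cell form an interval.
\item The complex $\Ch(Q,w)$ is contractible.
\end{enumerate}
\end{theorem}

The proof has four steps:
\begin{enumerate}
\item[(a)] Show that the $q$-roots at the elbows form a basis, and recognize chute moves in this basis (Lemmas~\ref{lem:basis} and~\ref{lem:dichotomy}).
\item[(b)] Show that they generate a cone containing the polytope (Corollary~\ref{cor:cone}).
\item[(c)] Show that every set of ascents spans a cell (Proposition~\ref{prop:cells}).
\item[(d)] Assemble the cells (Section~\ref{sec:final}).
\end{enumerate}

\subsection{A basis for each facet}

For an elbow $k$ of a configuration $I$, define an $\R$-linear form on $V_q$ by
\[
g_{I,k}(v)=\text{the constant term of }[F_k^{-1}v]_{s_k}.
\]
By~\eqref{eq:frame}, it depends only on $k$ and $u_k(I)$.

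\begin{lemma}[Signs and degrees]\label{lem:signs}
Let $k$ be an elbow, $j$ any position, and $\gamma_a=g_{I,k}(q^ar_q(I,j))$ for $a\in\mathbb Z$.
\begin{enumerate}
\item All $\gamma_a$ are non-negative if $u_k^{-1}r(I,j)$ is positive, and non-positive otherwise. Their sum is $[u_k^{-1}r(I,j)]_{s_k}$.
\item If $j>k$, then $\gamma_a=0$ for $a\geq0$.
\item If $j<k$, then $\gamma_a=0$ for $a<0$, and also for $a=0$ when $j$ is an elbow.
\item If $j=k$, then $\gamma_0=1$ and all other $\gamma_a$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:frame}, the vector $F_k^{-1}r_q(I,j)$ equals $q^{n_j}\Delta_k^{-1}T_y\alpha_{s_j}$ with $y=u_k^{-1}u_j$ if $j\geq k$. It equals $q^{n_j}\Delta_k^{-1}T_y^{-1}\alpha_{s_j}$ with $y=u_j^{-1}u_k$ if $j<k$. So (1) follows from Lemma~\ref{lem:burau}.

For $j>k$, the same vector is $M_k\cdots M_{j-1}\alpha_{s_j}$, which lies in $D_{s_k}V[q]$. For $j<k$ it is $M_{k-1}^{-1}\cdots M_j^{-1}\alpha_{s_j}$. This lies in $V[q^{-1}]$, and in $q^{-1}V[q^{-1}]$ if $M_j=D_{s_j}$. For $j=k$ it is $\alpha_{s_k}$.
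\end{proof}

\begin{lemma}[Basis]\label{lem:basis}
Let $I$ be a facet. The vectors $r_q(I,k)$, for all elbows $k$ including those after $m$, form an $\R$-basis of $V[q]$ with coordinate forms $g_{I,k}$. The forms with $k>m$ do not depend on $I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signs}, $g_{I,k}(r_q(I,j))=\delta_{jk}$ for elbows $j$ and $k$. The space $F_kV[q]$ equals $F_{k+1}V[q]$ at a cross, and $\R\,r_q(I,k)\oplus F_{k+1}V[q]$ at an elbow. The vectors $r_q(I,k)$ with $k>m$ are the $q^aF_{m+1}\alpha_s$ with $a\geq0$, which span $F_{m+1}V[q]$. So the given vectors span $V[q]$. Finally, $u_k=w$ for $k>m$.
\end{proof}

Let $C(I)\subseteq V[q]$ be the cone generated by this basis. If $j$ is a cross, then
\begin{equation}\label{eq:cross}
r_q(I,j)\in-C(I).
\end{equation}
Indeed, only elbows $k>j$ contribute, and for these $u_k^{-1}r(I,j)$ is negative.

\begin{lemma}[Recognizing chute moves]\label{lem:dichotomy}
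Let $k$ be an elbow of a facet $I$, and let $\rho=r_q(I,k)$.
\begin{enumerate}
\item If $k$ is an ascent, with chute move $I\to J$ exchanging $k<k'$, then $q\rho=r_q(I,k')\in-C(I)$ and $r_q(J,k')=-\rho$.
\item If $r(I,k)$ is positive and $k$ is not an ascent, then $q\rho\in C(I)$. If moreover $k$ is flippable, only elbows between $k$ and its crossing occur in the expansion of $q\rho$.
\item If $r(I,k)$ is negative and $k$ is not a descent, then $q^{-1}\rho\in C(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any increasing flip $I\to J$ exchanging $k<k'$. Let $y$ be the product of the crosses strictly between $k$ and $k'$. Then $y\alpha_{s_{k'}}=\alpha_{s_k}$, so $T_y\alpha_{s_{k'}}$ is a power of $q$ times $\alpha_{s_k}$. Now $u_{k'}(I)=u_ky$ and $u_{k'}(J)=u_ks_ky$, with lengths adding. By~\eqref{eq:frame}, there is an integer $e$ such that
\begin{equation}\label{eq:e}
r_q(I,k')=q^e\rho,\qquad r_q(J,k)=\rho,\qquad r_q(J,k')=-q^{e-1}\rho.
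\end{equation}
Since $g_{I,k}(q^{-e}r_q(I,k'))=1$, Lemma~\ref{lem:signs}(2) gives $e\geq1$.

Let $j$ be an elbow with $k<j<k'$. The numbers $g_{I,j}(q^a\rho)$ are non-negative, and their sum is $[u_j^{-1}r(I,k)]_{s_j}$. By Lemma~\ref{lem:signs}, applied to both $k$ and $k'$, they vanish unless $1\leq a\leq e-1$. So the flip is a chute move if $e=1$.

Suppose that $e\geq2$. Then $g_{I,j}(q\rho)=0$ for the elbows $j\leq k$. The same holds for $j>k'$, because $q\rho=q^{1-e}r_q(I,k')$. Thus the non-zero vector $q\rho$ is a non-negative combination of the $r_q(I,j)$ with $k<j<k'$. In particular, the flip is not a chute move.

Together with~\eqref{eq:cross}, this proves (1), and (2) for flippable $k$. If $k$ is not flippable, then $u_j^{-1}r(I,k)$ is positive for all $j$, and (2) follows from Lemma~\ref{lem:signs}(1).

For (3), we keep the notation above and consider the elbow $k'$ of $J$, with $e\geq 2$. Put $v=q^{-1}r_q(J,k')=-q^{e-2}r_q(J,k)\in V[q]$. By Lemma~\ref{lem:signs}, the first expression gives $g_{J,j}(v)=0$ for $j\geq k'$, and the second gives $g_{J,j}(v)=0$ for $j<k$. For $k<j<k'$ the root $u_j(J)^{-1}r(J,k)$ is negative, so $g_{J,j}(v)\geq0$.
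\end{proof}

\subsection{Local cones}

The next inequality is the source of convexity. It holds for each summand separately.

\begin{proposition}\label{prop:ineq}
Let $I$ and $J$ be facets, let $k$ be any elbow of $I$, and let $z\in[m]$. Then
\[
g_{I,k}(B(J,z))\geq g_{I,k}(B(I,z)).
\]
\end{proposition}

\begin{proof}
Put $g=g_{I,k}$, $u=u_k(I)$ and $t=s_z$. Extend $g$ to $\widetilde V$ by zero on the $\R[q^{\pm1}]$-span of the $\varpi_s$, and let $h(v)=g(q^{n_z}v)$. By~\eqref{eq:summand}, we must prove
\[
h(T_{u_{z+1}(J)}\varpi_t)\leq h(T_{u_{z+1}(I)}\varpi_t).
\]

\emph{Step 1: the right side depends only on $u$.} Let $X$ be any configuration with an elbow at $k$ and $u_k(X)=u$, so that $g_{X,k}=g$. We claim that
\begin{equation}\label{eq:step1}
h(T_{u_{z+1}(X)}\varpi_t)=h(T_u\varpi_t).
\end{equation}
Up to sign, the difference is a sum of terms $g(q^{n_z-n_j}r_q(X,j))$ over crosses $j$ with letter $t$. If $z\geq k$, these satisfy $k<j\leq z$, so $n_z-n_j\geq0$. If $z<k$, they satisfy $z<j<k$, so $n_z-n_j<0$. In both cases all terms vanish by Lemma~\ref{lem:signs}.

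\emph{Step 2: a greedy configuration.} The exchange condition has the following consequence. If $y$ has a reduced word inside $(s_j,\dots,s_p)$, then the shorter of $y$ and $s_jy$ has a reduced word inside $(s_{j+1},\dots,s_p)$.

Define $G$ from left to right. Put $v_1=e$. If $s_j$ is a left descent of $v_j^{-1}u$, make $j$ a cross and put $v_{j+1}=v_js_j$. Otherwise make $j$ an elbow and put $v_{j+1}=v_j$. Since $u$ has a reduced word before position $k$, we get $v_k=u$. So $G$ is a configuration as in Step~1, with $u_j(G)=v_j$.

By construction, $u^{-1}r(G,j)$ is negative exactly when $j$ is a cross. Lemma~\ref{lem:signs}(1) and~\eqref{eq:frame} give, for all $a\in\mathbb Z$,
\begin{equation}\label{eq:step2}
h(q^aT_{v_j}\alpha_{s_j})\quad\text{is}\quad
\begin{cases}\geq0&\text{if $j$ is an elbow of $G$,}\\ \leq0&\text{if $j$ is a cross of $G$.}\end{cases}
\end{equation}

\emph{Step 3: moving from $J$ to $G$.} Put $y_1=u_{z+1}(J)$, and let $y_{j+1}$ be the shorter of $y_j$ and $s_jy_j$. By the observation in Step~2, $y_{z+1}=e$. The vector $T_{v_j}T_{y_j}\varpi_t$ is one of
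\[
E=T_{v_j}T_{y_{j+1}}\varpi_t,\qquad E'=T_{v_j}T_{s_j}T_{y_{j+1}}\varpi_t.
\]
We have $E-E'=\varphi_{s_j}(T_{y_{j+1}}\varpi_t)\,T_{v_j}\alpha_{s_j}$. The scalar factor has non-negative coefficients by Lemma~\ref{lem:burau}(3). By~\eqref{eq:step2}, $h(E)\geq h(E')$ if $j$ is an elbow of $G$, and $h(E')\geq h(E)$ if $j$ is a cross. In both cases
\[
h(T_{v_j}T_{y_j}\varpi_t)\leq h(T_{v_{j+1}}T_{y_{j+1}}\varpi_t).
\]
Taking $j=1,\dots,z$ gives $h(T_{u_{z+1}(J)}\varpi_t)\leq h(T_{u_{z+1}(G)}\varpi_t)$. We conclude by~\eqref{eq:step1} for $G$ and for $I$.
\end{proof}

\begin{corollary}[Local cone]\label{cor:cone}
For every facet $I$,
\[
\B(Q,w)\subseteq b_q(I)+\cone\{r_q(I,k)\mid k\in I\}.
\]
The $q$-brick vectors are distinct vertices of $\B(Q,w)$.
\end{corollary}

\begin{proof}
Summing Proposition~\ref{prop:ineq} over $z$ gives $b_q(J)-b_q(I)\in C(I)$. For $k>m$ we have $g_{I,k}=g_{J,k}$, so exchanging $I$ and $J$ shows that these coordinates vanish. The cone is simplicial, so $b_q(I)$ is a vertex.

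Let $k$ be the first position where two facets $I$ and $J$ differ, say $k\in I\setminus J$. Then $B(J,k)-B(I,k)=r_q(I,k)$. The inequality for $g_{I,k}$ is thus strict for $z=k$, and $b_q(I)\neq b_q(J)$.
\end{proof}

\begin{lemma}[Chute moves are edges]\label{lem:edge}
Let $I\to J$ be a chute move exchanging $k<k'$.
\begin{enumerate}
\item $g_{I,j}=g_{J,j}$ for every common elbow $j$.
\item For every $z\in[m]$ we have $B(J,z)-B(I,z)=a_z\,r_q(I,k)$ with a real number $a_z\geq0$.
\item The segment from $b_q(I)$ to $b_q(J)$ is an edge of $\B(Q,w)$. Its direction is $r_q(I,k)=-r_q(J,k')\in V_q^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume that $k<j<k'$. Then $u_j(I)=u_ky$ and $u_j(J)=u_ks_ky$, where $y$ is the product of the crosses strictly between $k$ and $j$. We have
\[
T_{u_j(J)}^{-1}-T_{u_j(I)}^{-1}=T_y^{-1}(T_{s_k}^{-1}-1)T_{u_k}^{-1},
\]
and the image of this operator lies in $\R[q^{\pm1}]\,T_y^{-1}\alpha_{s_k}$. The coefficients of $[T_y^{-1}\alpha_{s_k}]_{s_j}$ all have the same sign. Their sum is $[u_j(I)^{-1}r(I,k)]_{s_j}=0$. So this coordinate is zero, and (1) follows from~\eqref{eq:frame}.

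Apply Proposition~\ref{prop:ineq} to $(I,J)$ and to $(J,I)$. By (1), all coordinates of $B(J,z)-B(I,z)$ in the basis of $I$ vanish, except the one at $k$, which is non-negative. This is (2).

Hence the vertex $b_q(J)$ lies on an extreme ray of the cone in Corollary~\ref{cor:cone}. This ray meets the polytope in an edge, which proves (3).
\end{proof}

\subsection{Faces spanned by chute moves}

We show that flipping a set of ascents, repeatedly and in any order, produces only chute moves. The main case is that of two ascents.

\begin{lemma}[Two ascents]\label{lem:two}
Let $a<b$ be ascents of $I$, and let $K=I\setminus\{a,b\}$. For every facet $J\supseteq K$, each element of $J\setminus K$ is an ascent or a descent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:source}, every such $J$ is reached from $I$ by flips outside $K$. Let $a'$ be the crossing of $a$. If $a'<b$, the two flips act on disjoint intervals of positions, and neither changes $u_j$ on the other interval. We obtain four facets, related by four chute moves.

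Assume now that $a<b<a'$. Put $\beta_a=r(I,a)$ and $\beta_b=r(I,b)$. The map $u_b(I)^{-1}$ sends $\beta_b$ to $\alpha_{s_b}$. By the chute condition, it sends $\beta_a$ to a positive root with zero $\alpha_{s_b}$-coordinate. So $\beta_a$ and $\beta_b$ are independent, and in any root $x\beta_a+y\beta_b$ the coefficients $x$ and $y$ cannot have opposite signs.

Let $\widehat K=K\cup\{m+1,m+2,\dots\}$, and let $P=\cone\{r_q(I,a),r_q(I,b)\}$. The span $U$ of $P$ is the common kernel in $V[q]$ of the forms $g_{I,k}$ with $k\in\widehat K$. By Lemma~\ref{lem:dichotomy}(1),
\begin{equation}\label{eq:qP}
qP\subseteq-C(I).
\end{equation}

Suppose that $J\supseteq K$ satisfies $g_{J,k}=g_{I,k}$ for all $k\in\widehat K$. We will show that each $j\in J\setminus K$ is an ascent or a descent. By Lemma~\ref{lem:edge}(1), the hypothesis then passes to the neighbours of $J$ that contain $K$, and the lemma follows by induction from $J=I$.

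Let $\rho=r_q(J,j)$. It lies in $U$, and at $q=1$ it becomes the root $r(J,j)$. Hence $\rho\in P$ if this root is positive, and $\rho\in-P$ if it is negative.

Suppose that the root is positive and $j$ is not an ascent. Then $q\rho\in C(J)$ by Lemma~\ref{lem:dichotomy}(2), and $q\rho\in-C(I)$ by~\eqref{eq:qP}. The forms indexed by $\widehat K$ therefore vanish on $q\rho$, so $q\rho\in-P$. Setting $q=1$ gives a contradiction.

Suppose that the root is negative and $j$ is not a descent. Then $v=-q^{-1}\rho$ lies in $-C(J)$ by Lemma~\ref{lem:dichotomy}(3), and it also lies in $q^{-1}P$. For $i\in\{a,b\}$, Lemma~\ref{lem:signs} shows that $g_{I,k}(q^{-1}r_q(I,i))$ is zero for $k\geq i$. It is non-negative for $k<i$, since $u_k(I)^{-1}\beta_i$ is then positive. As $v\in V[q]$, we get $v\in C(I)$. Again the forms indexed by $\widehat K$ vanish on $v$, so $v\in P$. By~\eqref{eq:qP}, $-\rho=qv\in-C(I)$. This contradicts $-\rho\in P\setminus\{0\}$.
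\end{proof}

\begin{proposition}\label{prop:cells}
Let $A$ be a set of ascents of $I$, and let $K=I\setminus A$. Every flip between two facets containing $K$ is a chute move or the inverse of one. The $q$-brick vectors of these facets are the vertices of a face $F(I,A)$ of $\B(Q,w)$. This face is a simple polytope of dimension $|A|$, dual to the link of $K$, and its edges are the flips.
\end{proposition}

\begin{proof}
We prove that each $j\in J\setminus K$ is an ascent or a descent of $J$, by induction on the sum of the elements of $J\supseteq K$. This holds for $I$, which is the source of Lemma~\ref{lem:source}.

If $J\neq I$, some $j_0\in J\setminus K$ has a decreasing flip to a facet $J_1$. By induction, $J_1\to J$ is a chute move, so $j_0$ is a descent. For any other $j\in J\setminus K$, let $J_2$ be the source among the facets containing $K'=J\setminus\{j_0,j\}$. Its sum is at most that of $J_1$. By induction, the two elements of $J_2\setminus K'$ are ascents or descents, and their roots are positive, so they are ascents. Lemma~\ref{lem:two} now applies to $j$.

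Next let $K'\supseteq K$ be any face. By Lemmas~\ref{lem:source} and~\ref{lem:edge}(1), the forms $g_{J,k}$ with $k\in K'$ do not depend on the facet $J\supseteq K'$. By Corollary~\ref{cor:cone}, they are simultaneously minimized on a face $F_{K'}$ of $\B(Q,w)$ containing all these $b_q(J)$, and
\[
F_{K'}\subseteq b_q(J)+\cone\{r_q(J,j)\mid j\in J\setminus K'\}.
\]
By Lemma~\ref{lem:edge}(3), each ray of this simplicial cone carries an edge to another facet containing $K'$. So these are all the edges of $F_{K'}$ at $b_q(J)$. Since the graph of a polytope is connected, $F_{K'}$ has no other vertices. It is therefore simple, of dimension $|J\setminus K'|$.

Put $F(I,A)=F_K$. Its faces through $b_q(J)$ are the $F_{K'}$ with $K\subseteq K'\subseteq J$, which gives the duality with the link.
\end{proof}

\subsection{The complex of chute faces}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
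Statement (1) is Corollary~\ref{cor:cone}, since $|I|=m-\ell(w)$.

\emph{Statement (2).} Let $\eta$ be the sum of all coordinates on $V[q]$. By Lemma~\ref{lem:edge}(3), it increases strictly along chute moves. Each $F(I,A)$ is a cell by Proposition~\ref{prop:cells}, and $b_q(I)$ is its unique $\eta$-minimal vertex. Conversely, let $b_q(I)$ be an $\eta$-minimal vertex of a cell. The edges of the cell at this vertex come from a set $A$ of ascents. A face of a polytope is determined by one vertex and its edges there, so the cell is $F(I,A)$.

\emph{Statement (3).} The edges of the complex are the chute moves. Let $j^-$ denote the previous occurrence of the letter $s_j$, and put $B(X,j^-)=0$ if there is none. By~\eqref{eq:summand}, a position $j\in[m]$ is an elbow of a facet $X$ if and only if
\[
B(X,j)=qB(X,j^-).
\]
If $j$ is an elbow on both sides of a chute move with direction $\rho$, then Lemma~\ref{lem:edge}(2) gives $a_j\rho=a_{j^-}q\rho$. Hence $a_j=a_{j^-}=0$. So for $j\in I\setminus A$, both $B(\cdot,j)$ and $B(\cdot,j^-)$ are constant on the vertices of $F(I,A)$.

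All summands increase weakly, coefficient by coefficient, along chute moves. These two summands are therefore constant on the whole interval between the source and the sink of $F(I,A)$. Every facet in this interval then contains $I\setminus A$. The reverse inclusion follows from Lemma~\ref{lem:source}, so the vertices of the cell form an interval. The case $|A|=1$ says that every chute move is a cover relation.

\emph{Statement (4).} We first show that a facet with an increasing flip has an ascent. Let $k$ be its last elbow with $r(I,k)\in\Inv(w)$. If $k$ is not an ascent, Lemma~\ref{lem:dichotomy}(2) at $q=1$ writes $r(I,k)$ as a non-negative combination of roots $r(I,j)$ at later elbows. Since $w^{-1}r(I,k)$ is negative, one of the $w^{-1}r(I,j)$ is negative. If $r(I,j)$ were negative, its opposite would lie in $\Inv(w)$, and $w^{-1}r(I,j)$ would be positive. So $r(I,j)\in\Inv(w)$, contradicting the choice of $k$. By Lemma~\ref{lem:source}, exactly one facet has no ascent.

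Order the facets as $I_1,\dots,I_N$ by weakly increasing $\eta$. The facet without ascents is $I_N$. Let $X_i$ be the subcomplex induced on $I_i,\dots,I_N$. By (2), the cells of $X_i$ containing $b_q(I_i)$ are all faces of $F(I_i,A_i)$, where $A_i$ is the set of all ascents of $I_i$. For $i<N$ this polytope has positive dimension, so it deformation retracts onto the union of its faces that avoid $b_q(I_i)$. Thus $X_i$ deformation retracts onto $X_{i+1}$. Finally, $X_N$ is a point.
\end{proof}

\section{Coordinates for pipe dreams}

For pipe dreams, the realization can be read directly from the picture. For a tile $z$ of a reduced pipe dream $P$, let $S_z(P)$ be the set of pipes that pass on the northwest side of the northeast corner of $z$. For $1\leq i<n$ and $t\geq0$, put
\[
y_{i,t}(P)=\#\bigl\{\text{tiles }z\ \bigm|\ |S_z(P)\cap[i]|\geq \operatorname{row}(z)+t\bigr\}.
\]

\begin{theorem}\label{thm:coordinates}
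Let $w$ be any permutation of $[n]$. The integer points $y(P)=(y_{i,t}(P))$, where $P$ ranges over the reduced pipe dreams of $w$, are distinct vertices of their convex hull. The faces of this polytope whose edges are chute moves form a contractible complex of simple polytopes. Its graph is the Hasse diagram of Rubey's lattice. It has one $d$-dimensional cell for each pipe dream and each set of $d$ of its upper covers.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:rubey}, it suffices to prove that
\begin{equation}\label{eq:coordinates}
b_q(P)+\sum_{i,t}y_{i,t}(P)\,q^t\alpha_i\quad\text{does not depend on $P$.}
\end{equation}
In $Q_n$ the first $\tau_{i+1}$ precedes the first $\tau_i$. Hence $\varphi_i(\alpha_{i-1})=-1$ and $\varphi_i(\alpha_{i+1})=-q^{-1}$. It follows that, for $a\leq b$,
\[
\varphi_i(\alpha_a+\dots+\alpha_{b-1})=\psi_i(a)-\psi_i(b),\qquad\text{where }\psi_i(x)=\delta_{x,i}-q^{-1}\delta_{x,i+1}.
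\]
We claim that if $u([p])=\{x_1<\dots<x_p\}$, then
\begin{equation}\label{eq:young}
\varpi_p-T_u\varpi_p=\sum_{a=1}^pq^{a-p}(\alpha_a+\dots+\alpha_{x_a-1}).
\end{equation}
This is clear for $u=e$. If it holds for $u$, then $\varphi_i(T_u\varpi_p)=\sum_aq^{a-p}\psi_i(x_a)$. This equals $q^{a-p}$ when $x_a=i$ and $i+1\notin u([p])$. It vanishes when $u([p])$ contains both or neither of $i$ and $i+1$. These are the only cases in which $\tau_iu>u$ can hold, so~\eqref{eq:young} follows by induction on the length.

For the tile $z$ in row $r$ and column $c$, we have $p=r+c-1$, $n_z=c-1$ and $u_{z+1}([p])=S_z(P)$. By~\eqref{eq:summand} and~\eqref{eq:young}, the coefficient of $q^t\alpha_i$ in $B(P,z)$ is $1$ when $r+t\leq\min(i,p)$ and $x_{r+t}>i$, and is $0$ otherwise. So it equals the indicator of $r+t\leq\min(i,p)$ minus the indicator of $|S_z(P)\cap[i]|\geq r+t$. Summing over $z$ proves~\eqref{eq:coordinates}.
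\end{proof}

\begin{example}[$\nu$-Associahedra]
For a lattice path $\nu$, the reduced pipe dreams of $w_\nu$ are the $\nu$-trees. All flips are tree rotations, and these are chute moves~\cite{CPS20}. The cells of the chute complex are then indexed by a $\nu$-tree and a set of its ascents, and the complex is the $\nu$-associahedron. Setting $q=1$ gives, up to translation, the vertex coordinates of the realization in~\cite{CM25}.
\end{example}

\begin{example}[Multitriangulations]
Let $r=n-2k-1$ and $c=\tau_1\cdots\tau_r$. The word
\[
c^k\,(\tau_1\cdots\tau_r)(\tau_1\cdots\tau_{r-1})\cdots(\tau_1)
\]
is alternating. For the longest element, the facets of its subword complex are the $k$-triangulations of a convex $n$-gon~\cite{Stu11,CLS14}. By Theorem~\ref{thm:main}, all of them are vertices of a lattice polytope of dimension at most $k(n-2k-1)$. This polytope projects onto the brick polytope, and it contains the chute complex as a subcomplex of its faces.
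\end{example}

The $\nu$-associahedron is the complex of \emph{all} bounded faces of a polyhedron~\cite{CM25}. In general, we have obtained the chute complex as a subcomplex of the faces of a polytope, and we leave the stronger property open.

\begin{question}
For which permutations is the chute complex isomorphic to the complex of bounded faces of a convex polyhedron?
\end{question}

\end{document}
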